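\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[in]{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Deformations of quiver algebras and the product sides of Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum side of a Rogers--Ramanujan type identity is often the Poincar\'e series of a quadratic algebra attached to a symmetric quiver. We give a geometric origin for the product side. For a quiver with a cyclic symmetry, we prove that a filtered deformation of the quadratic algebra is flat once its quadratic and cubic syzygies lift. Equivariant arcs on smooth varieties give deformations that are products of polynomial rings. The sum side then becomes the associated graded of the product side, and the identity reduces to finitely many polynomial identities. We obtain such degenerations in the Rogers--Ramanujan and Andrews--Gordon cases, and we construct a fourfold with an automorphism of order nine that gives a short proof of the three symmetric Kanade--Russell identities.
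\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Donaldson--Thomas invariants of a symmetric quiver are the exponents in the Euler product of its motivic generating series \cite{KS}. After the variables are specialized to powers of $q$, this series becomes a Nahm sum \cite{Na,Za}. For a few quivers the exponents then cancel almost completely, leaving a product with periodic exponents. The quiver with one vertex and two loops gives the Rogers--Ramanujan identities in this way.

The sum side of such an identity is well understood algebraically. It is the Poincar\'e series of the quadratic algebra $\cA_Q$ of \cite{DFR}, which was shown to be Koszul in \cite{DFKR}, and which for two loops is the arc algebra of a double point \cite{FS,BMS}. The product side is the Poincar\'e series of a polynomial ring. In this paper we connect the two algebras: a twisted form of the first is the associated graded of the second. We also give a finite test for this to happen.\\[1ex]
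In \cite{DFKR}, the linking of two vertices is realized by a filtration on $\cA_Q$, and the associated graded algebra is identified using a known equality of series. We argue in the opposite direction, proving flatness first and deducing equalities of series from it. Two further ingredients are needed: a cyclic symmetry of the quiver, and deformations that do not preserve the dimension vector. The algebras and their deformations are set up in Section \ref{sec:rec}. In Theorem \ref{th:pbw}, we prove that flatness only has to be checked on quadratic and cubic syzygies.\\[1ex]
Section \ref{sec:arcs} contains the main result, Theorem \ref{th:main}. Suppose that an affine variety $X$ degenerates to the scheme defined by the edge ideal of a graph, compatibly with an automorphism of order $N$. The equivariant arcs on $X$ deform the quiver algebra of the graph. If $X$ is smooth, the arcs through an isolated fixed point $p$ form an affine space. Under explicit conditions on the equations of $X$, this gives
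\[
\text{Nahm sum of the graph}\;=\;\sum_{p}\ \prod_{s=1}^{\dim X}\frac1{(q^{a_{p,s}};q^N)_\infty},
\]
where the $a_{p,s}$ are the weights of the automorphism at $p$. So the modulus of the identity is the order of an automorphism, and the allowed residues are its eigenvalues at a fixed point. For the Rogers--Ramanujan identities, $X$ is the surface of the pentagon recurrence.

In Section \ref{sec:KR}, we construct a fourfold with an automorphism of order nine and verify the conditions by hand. This proves the three symmetric identities modulo nine conjectured by Kanade and Russell \cite{KR}. They were open for more than ten years, until the recent work of Mizuno \cite{Mi2} and Xia \cite{Xi}, which we do not use.\\[1ex]
None of the individual $q$-series identities below is new. The new results are the general theorem, the flat degenerations underlying the identities, and the fourfold.

Several ideas come from earlier work. Theorem \ref{th:pbw} is modelled on the Poincar\'e--Birkhoff--Witt theorem for Koszul algebras \cite{BG,PP}, and for the trivial group it follows from the Koszulness theorem of \cite{DFKR}. The functional realization goes back to \cite{FS}. The equation for equivariant arcs on the pentagon surface is the functional equation of the hard hexagon model \cite{BP}. Links between periodic cluster transformations, their eigenvalues and Nahm sums appear in \cite{Na,CNV,Mi1}. The vertex operator proof of Lepowsky and Wilson \cite{LW} also obtains the sum side from a filtration, on a module over a noncommutative algebra. A different geometric source of such identities, through point counts, is studied in \cite{HLO}.

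\section{Recollections}\label{sec:rec}

We work over $\bC$. Fix $N\ge1$, put $\zeta=e^{2\pi i/N}$, and let $\Gamma$ be a cyclic group of order $N$ with generator $\sigma$. We write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$. Inequalities between power series are meant coefficientwise.

\subsection{Quadratic algebras of quivers with a cyclic symmetry}

Let $Q$ be a finite symmetric quiver with vertex set $Q_0$ and $m_{uv}$ arrows from $u$ to $v$. We assume that all $m_{vv}$ are even, and that $\Gamma$ acts on $Q_0$ preserving the numbers $m_{uv}$. Choose an ordered set $I$ of orbit representatives, and let $d_i$ be the order of the stabilizer of $i\in I$.

Let $E_i$ be the vector space with basis $x_{i,n}$, where $n\ge0$ and $d_i\mid n$, and let $S$ be the polynomial ring in all the $x_{i,n}$. We define a series $x_v(z)$ for each vertex by
\[
x_i(z)=\sum_n x_{i,n}z^n,\qquad x_{\sigma^ki}(z)=x_i(\zeta^kz).
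\]
The ring $S$ is graded by the \emph{degree}, with $\deg x_{i,n}=n$. It is also graded by the \emph{dimension vector} $\bn\in\bZ_{\ge0}^I$, which counts the factors from each $E_i$. We call $\sum_i n_i$ the \emph{length}.

Let $W\subset S$ be the span of the coefficients of the series
\[
x_u(z)\,x_v^{(p)}(z),\qquad u,v\in Q_0,\quad 0\le p<m_{uv},
\]
and put $\cA=S/(W)$. For $N=1$ this is the algebra $\cA_Q$ of \cite{DFR}. Given multiples $b_i\ge0$ of $d_i$, we denote by $\cA(\bb)$ the quotient of $\cA$ by the $x_{i,n}$ with $n<b_i$.

\subsection{The functional realization}

Fix a dimension vector $\bn$ of length $n$, and let $i_1\le\dots\le i_n$ be the list in which each $i$ occurs $n_i$ times. The component $S_\bn$ is the space of coinvariants of $\Sigma_\bn=\prod_i\Sigma_{n_i}$ in $T=E_{i_1}\otimes\dots\otimes E_{i_n}$. Evaluating linear forms on $x_{i_1}(z_1)\otimes\dots\otimes x_{i_n}(z_n)$ identifies the graded dual of $T$ with
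\[
\Lambda=\bC\bigl[z_1^{d_{i_1}},\dots,z_n^{d_{i_n}}\bigr].
\]
For $a<b$, put
\[
\Phi_{ab}=\prod_{k\in\bZ/N}(z_b-\zeta^kz_a)^{m_{i_a,\sigma^ki_b}}.
\]
These polynomials lie in $\Lambda$ and are pairwise coprime. If $i_a=i_b$, then $\Phi_{ab}$ is symmetric in $z_a,z_b$, since it is symmetric up to sign and vanishes to even order on $z_a=z_b$.

Let $W_{ab}\subset T$ be spanned by the coefficients of the tensors with $x_{i_a}(z)$ in place $a$, with $x^{(p)}_{\sigma^ki_b}(z)$ in place $b$ for some $p<m_{i_a,\sigma^ki_b}$, and with arbitrary entries elsewhere. The annihilator of $W_{ab}$ is $\Phi_{ab}\Lambda$. The images of the $W_{ab}$ in $S_\bn$ span the corresponding component of the ideal $(W)$.

\begin{prop}\label{prop:series}
Put $M_{ij}=\sum_{k\in\bZ/N}m_{i,\sigma^kj}$, and assume that all $M_{ii}$ are positive. The Poincar\'e series of $\cA(\bb)$ with respect to the degree is
\[
\cN_\bb(q)=\sum_{\bn}\frac{q^{\sum_iM_{ii}\binom{n_i}2+\sum_{i<j}M_{ij}n_in_j+\sum_ib_in_i}}{\prod_i(q^{d_i};q^{d_i})_{n_i}}.
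\]
\end{prop}

\begin{proof}
The dual of $\cA(\bb)_\bn$ consists of the $\Sigma_\bn$-invariant elements of $\Lambda$ that are divisible by the invariant polynomial $\prod_az_a^{b_{i_a}}\prod_{a<b}\Phi_{ab}$.
\end{proof}

\subsection{Filtered deformations}

Choose positive integers $w_i$, and give the elements of $E_i$ the \emph{weight} $w_i$. The weight of a polynomial is the largest weight of its monomials. Let $(\xi_\alpha)$ be a spanning family of $W$, homogeneous for the degree and the dimension vector. A \emph{deformation} of $\cA$ is an algebra
\[
\cJ=S/\cI,\qquad \cI=(\rho_\alpha),\qquad \rho_\alpha=\xi_\alpha-\ell_\alpha,
\]
where $\ell_\alpha\in S$ has the same degree as $\xi_\alpha$ and smaller weight. It is graded by the degree and filtered by the weight, and there is a surjection $\cA\to\gr\cJ$. The deformation is \emph{flat} if this surjection is an isomorphism.

Let $\cI_{<w}$ be the span of the products $s\rho_\alpha$, where $s$ is a monomial and the weights of $s$ and $\xi_\alpha$ add up to less than $w$. A \emph{syzygy} is a relation $\sum s_\alpha\xi_\alpha=0$ whose terms all have the same degree and dimension vector, and hence the same weight $w$. We say that it \emph{lifts} if $\sum s_\alpha\ell_\alpha\in\cI_{<w}$.

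As in the theory of Gr\"obner bases, a deformation is flat if and only if all syzygies lift. Indeed, suppose they lift, and write a nonzero homogeneous $g\in\cI$ as $\sum s_\alpha\rho_\alpha$ with the top weight as small as possible. The terms of top weight cannot cancel, so the leading form of $g$ lies in $(W)$. Conversely, flatness implies by induction on $w$ that each element of $\cI$ of weight less than $w$ belongs to $\cI_{<w}$.

\subsection{Congruences in codimension two}

\begin{lem}\label{lem:glue}
Let $\Phi_1,\dots,\Phi_r$ be pairwise coprime nonzero elements of a polynomial ring $A$. A system of congruences $f\equiv f_j\pmod{\Phi_j}$ has a solution in $A$ if it has a solution in $A_{\mathfrak p}$ for each prime $\mathfrak p$ of height at most two.
\end{lem}

\begin{proof}
The map $A/(\Phi_1\cdots\Phi_r)\to\bigoplus_jA/(\Phi_j)$ is injective, and both modules have projective dimension at most one. So the cokernel has projective dimension at most two. By the Auslander--Buchsbaum formula, its associated primes have height at most two. The class of $(f_j)$ in the cokernel vanishes at all of them, so it is zero.
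\end{proof}

\section{Deformations and syzygies}\label{sec:pbw}

\subsection{Lifting as an interpolation problem}

Consider a deformation in which the syzygies of length two lift. Fix a dimension vector $\bn$ of length $n\ge3$ and weight $w$. Let $\lambda$ be a linear form on $S$ that is supported in a single degree and vanishes on $\cI_{<w}$.

We define a linear form $\lambda_{ab}$ on $W_{ab}$ as follows. Take an element $\tau\otimes t$ of $W_{ab}$, where $\tau$ occupies the places $a,b$ and $t$ occupies the other places. Let $\sum c_\alpha\xi_\alpha$ and $\bar t$ be the images of $\tau$ and $t$ in $S$, and put
\[
\lambda_{ab}(\tau\otimes t)=\lambda\Bigl(\bar t\,\sum c_\alpha\ell_\alpha\Bigr).
\]
This does not depend on the choice of the $c_\alpha$, because the syzygies of length two lift. Extend $\lambda_{ab}$ to a homogeneous linear form on $T$, that is, to a polynomial $f_{ab}\in\Lambda$. This polynomial is well defined modulo $\Phi_{ab}$.

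\begin{lem}\label{lem:interp}
Suppose that for every $\lambda$ as above, the system
\begin{equation}\label{eq:system}
f\equiv f_{ab}\pmod{\Phi_{ab}},\qquad 1\le a<b\le n,
\end{equation}
has a solution in $\bC[z_1,\dots,z_n]$. Then all syzygies of dimension vector $\bn$ lift.
\end{lem}

\begin{proof}
The system is invariant under $\Sigma_\bn$ and under multiplication of $z_a$ by $d_{i_a}$-th roots of unity. Averaging gives a $\Sigma_\bn$-invariant solution in $\Lambda$. It defines a linear form $\mu$ on $S_\bn$ such that $\mu(s\xi_\alpha)=\lambda(s\ell_\alpha)$ whenever $s\xi_\alpha$ has dimension vector $\bn$. For a syzygy $\sum s_\alpha\xi_\alpha=0$ we get $\lambda(\sum s_\alpha\ell_\alpha)=0$. Since $\lambda$ is arbitrary, $\sum s_\alpha\ell_\alpha$ lies in $\cI_{<w}$.
\end{proof}

\subsection{The flatness theorem}

\begin{thm}\label{th:pbw}
A deformation of $\cA$ is flat if and only if the syzygies of lengths two and three lift.
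\end{thm}

\begin{proof}
Assume that these syzygies lift, and let $n\ge4$. By Lemmas \ref{lem:glue} and \ref{lem:interp}, it is enough to solve \eqref{eq:system} at a prime $\mathfrak p$ of height at most two. Only the pairs $\{a,b\}$ with $\Phi_{ab}\in\mathfrak p$ matter, and we view them as the edges of a graph. For each of them, $\mathfrak p$ contains a linear form $z_b-\zeta^kz_a$. The forms attached to the edges of a forest are linearly independent, so the graph contains no forest with three edges. Hence either all its edges lie in a triple $\{a,b,c\}$, or it consists of two disjoint edges. In both cases we show that the relevant forms $\lambda_{ab}$ have a common extension to $T$.

In the first case, suppose that $\tau_{ab}+\tau_{ac}+\tau_{bc}=0$, with the summands in $W_{ab}$, $W_{ac}$ and $W_{bc}$. Expanding in a basis of the remaining tensor factors gives syzygies of length three. They lift, so
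\[
\lambda_{ab}(\tau_{ab})+\lambda_{ac}(\tau_{ac})+\lambda_{bc}(\tau_{bc})=0.
\]
This is the condition for a common extension.

In the second case, let the edges be $\{a,b\}$ and $\{c,d\}$. The space $W_{ab}\cap W_{cd}$ is spanned by tensors $\tau\otimes\tau'\otimes t$, where $\tau$ and $\tau'$ map to elements $\xi,\xi'$ of $W$. Let $\rho=\xi-\ell$ and $\rho'=\xi'-\ell'$ be the corresponding combinations of the $\rho_\alpha$. The values of $\lambda_{ab}$ and $\lambda_{cd}$ on this tensor differ by the value of $\lambda$ on
\[
\bar t\,(\ell\xi'-\xi\ell')=\bar t\,(\ell\rho'-\ell'\rho)\in\cI_{<w},
\]
which is zero.
\end{proof}

\section{Equivariant arcs and infinite products}\label{sec:arcs}

\subsection{Equivariant arcs}

From now on $Q$ is a graph, that is, $m_{uv}\le1$ and $m_{vv}=0$. We assume that every vertex is adjacent to some vertex of its own orbit, so that Proposition \ref{prop:series} applies.

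Let $P=\bC[x_v\colon v\in Q_0]$, with $\sigma x_v=x_{\sigma v}$, and with positive weights $w_v$ that are constant on orbits. Suppose that for each edge $\{u,v\}$ we are given a polynomial
\[
r_{uv}=x_ux_v-\ell_{uv}\in P,
\]
where $\ell_{uv}$ has weight less than $w_u+w_v$ and $\sigma\ell_{uv}=\ell_{\sigma u,\sigma v}$. Put $R=P/(r_{uv})$ and $X=\operatorname{Spec}R$.

Substitute $x_v(z)$ for $x_v$, and let $\cJ$ be the quotient of $S$ by the coefficients of all the series $r_{uv}(z)$. This is a deformation of $\cA$. A homomorphism from $\cJ$ to an algebra $B$ is the same as an \emph{equivariant arc}, that is, a homomorphism $\gamma\colon R\to B[[z]]$ with $\gamma(\sigma g)(z)=\gamma(g)(\zeta z)$.

The degree zero part $\cJ_0$ is the ring of functions on the fixed scheme $X^\Gamma$. It is finite-dimensional, since it is no larger than the degree zero part of $\cA$. For a fixed point $p$, let $\cJ_p$ be the quotient of $\cJ$ by the maximal ideal of $p$ in $\cJ_0$, with the quotient filtration. Write the eigenvalues of $\sigma$ on the cotangent space at $p$ as $\zeta^{a_{p,s}}$, with $1\le a_{p,s}\le N$.

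\begin{prop}\label{prop:smooth}
Suppose that $X$ is smooth at its fixed points. Then $\cJ=\prod_p\cJ_p$, and $\cJ_p$ is a polynomial ring on generators of degrees $a_{p,s}+kN$, $k\ge0$. Its Poincar\'e series is
\[
\Pi_p(q)=\prod_s\frac1{(q^{a_{p,s}};q^N)_\infty}.
\]
\end{prop}

\begin{proof}
Choose local coordinates $t_s$ at $p$ with $\sigma t_s=\zeta^{a_{p,s}}t_s$. The fixed scheme is finite, so no $a_{p,s}$ equals $N$, and $p$ is a reduced point of $X^\Gamma$. This gives the decomposition of $\cJ$. An arc with constant term $p$ extends uniquely to a continuous homomorphism from the completed local ring $\bC[[t_s]]$. It is equivariant if and only if $\gamma(t_s)\in z^{a_{p,s}}B[[z^N]]$ for all $s$, and these series can be chosen freely.
\end{proof}

\subsection{A finite criterion}

For $g\in P$, write $g\equiv_w0$ if $g$ is a sum of terms $h\,r_{uv}$ of weight less than $w$. Give $dx_v$ the weight $w_v$. For a polynomial $1$-form $\theta$, write $\theta\equiv_w0$ if $\theta$ is a sum of terms $h\,dr_{uv}$ and $r_{uv}\,\theta'$ of weight less than $w$. In both cases, the substitution $x_v\mapsto x_v(z)$, $dx_v\mapsto x_v'(z)$ produces a series with coefficients in $\cI_{<w}$.

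We consider three conditions, in which $w=w_u+w_v+w_t$.
\begin{itemize}
\item[(C0)] The syzygies of length two lift.
\item[(C1)] For any two distinct edges $\{u,v\}$ and $\{v,t\}$, we have $x_tr_{uv}-x_ur_{vt}\equiv_w0$.
\item[(C2)] For every triangle $\{u,v,t\}$, we have
\[
\ell_{uv}\,dx_t+\ell_{vt}\,dx_u+\ell_{tu}\,dx_v-d(x_t\ell_{uv})\equiv_w0.
\]
\end{itemize}
In the presence of (C1), the last condition does not depend on the order of $u,v,t$. The next lemma removes (C0) in the cases we need, and the one after it will be used to prove smoothness.

\begin{lem}\label{lem:C0}
Suppose that $N$ is odd, that the edges joining any two orbits of vertices (equal or not) form at most one orbit, and that the stabilizers of adjacent vertices are nested. Then \textup{(C0)} holds.
\end{lem}

\begin{proof}
For a given degree $n$ and a given dimension vector of length two, all the $\rho_\alpha$ are multiples of the coefficient of $z^n$ in a single series $r_{uv}(z)$. We may assume that $u\in I$ and that $u$ has the smaller stabilizer, of order $d$. If $d\nmid n$, this coefficient vanishes, because the stabilizer fixes $r_{uv}$. If $d\mid n$, the coefficient of $z^n$ in $x_u(z)x_v(z)$ is nonzero. Indeed, it contains $x_{u,n}\,x_v(0)$ with coefficient $1$, or with coefficient $1+\zeta^{kn}\ne0$ when $v=\sigma^ku$ and $n>0$. So every syzygy of length two satisfies $\sum s_\alpha\ell_\alpha=0$.
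\end{proof}

\begin{lem}\label{lem:pure}
If \textup{(C1)} holds and all maximal independent sets of the graph have $r$ elements, then $X$ has pure dimension $r$.
\end{lem}

\begin{proof}
Let $R_0$ be the quotient of $P$ by the monomials $x_ux_v$ of the edges. The syzygies of these monomials are generated by those of pairs of edges. For disjoint edges they lift automatically, and for the others they lift by (C1). So $\gr R=R_0$, which is reduced of pure dimension $r$. If $R$ had a minimal prime of smaller dimension, its annihilator would be a nonzero ideal of dimension less than $r$ as a module. Its associated graded would be such an ideal in $R_0$, which is impossible.
\end{proof}

\begin{thm}\label{th:main}
\begin{enumerate}
\item[(i)] If \textup{(C0)}, \textup{(C1)} and \textup{(C2)} hold, then $\gr\cJ\cong\cA$.
\item[(ii)] If $X$ is smooth at its fixed points, then
\[
\sum_{p\in X^\Gamma}\Pi_p(q)\le\cN_{\mathbf 0}(q),
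\]
with equality if and only if $\cJ$ is flat. In that case $\cA$ is the associated graded of a finite product of polynomial rings.
\end{enumerate}
\end{thm}

\begin{proof}
Part (ii) follows from Propositions \ref{prop:series} and \ref{prop:smooth} and the surjection $\cA\to\gr\cJ$.

For (i), Theorem \ref{th:pbw} and Lemmas \ref{lem:glue} and \ref{lem:interp} reduce us to solving \eqref{eq:system} for $n=3$, at a prime $\mathfrak p$ of height at most two. There is nothing to prove unless $\mathfrak p$ contains at least two of the $\Phi_{ab}$. In that case it is the ideal of a line $(\zeta^{k_1}z,\zeta^{k_2}z,\zeta^{k_3}z)$. We rescale the variables and replace $i_a$ by $v_a=\sigma^{k_a}i_a$, so that the line becomes the diagonal $L$. At $\mathfrak p$, the polynomial $\Phi_{ab}$ is a unit times $z_a-z_b$ if $v_a$ and $v_b$ are adjacent, and is a unit otherwise. So for each edge $\{v_a,v_b\}$, we must arrange that the restriction of $f$ to the plane $z_a=z_b$ is
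\[
g_{ab}=\lambda\bigl(\ell_{v_av_b}(z_a)\,x_{v_c}(z_c)\bigr),\qquad\{a,b,c\}=\{1,2,3\}.
\]
By (C1), these polynomials have the same restriction $g(z)$ to $L$. If there are only two planes, this is sufficient.

If there are three planes, choose $f$ with restrictions $g_{12}$ and $g_{13}$. We may add to it any multiple of $(z_1-z_2)(z_1-z_3)$. So we can also obtain the restriction $g_{23}$, provided that $g_{23}-f|_{z_2=z_3}$ vanishes to second order on $L$. On $L$ we have
\[
\partial_{z_1}f=g'-\partial_{z_2}g_{13}-\partial_{z_3}g_{12},
\]
so the requirement is that $\partial_{z_1}g_{23}+\partial_{z_2}g_{13}+\partial_{z_3}g_{12}-g'$ vanish on $L$. This expression is the value of $\lambda$ on the series obtained from the $1$-form in (C2). Hence it is zero.
\end{proof}

To separate the fixed points we use the following observation. Suppose that for all $i$ and all $n<b_i$, the image of $x_{i,n}$ in $\cJ_p$ has filtration less than $w_i$. Then $\gr\cJ_p$ is a quotient of $\cA(\bb)$. If $X$ is smooth at its fixed points, it follows that
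\begin{equation}\label{eq:bound}
\Pi_p(q)\le\cN_\bb(q).
\end{equation}
The hypothesis always holds for $n=0$, because $x_{i,0}$ is a constant in $\cJ_p$.

\subsection{The Rogers--Ramanujan identities}

Let $N=5$, and let $Q$ be the cycle on $\bZ/5$, with $\sigma i=i+1$. Take weights $1$ and
\[
r_i=x_ix_{i+1}-x_{i+3}-1.
\]
Condition (C0) holds by Lemma \ref{lem:C0}. Condition (C1) is the identity $x_2r_0-x_0r_1=r_4-r_2$, and there are no triangles. By Lemma \ref{lem:pure}, $X$ is a surface. Its fixed scheme is given by $x_i=x$ with $x^2=x+1$.

Consider a tangent vector at a fixed point with $dx_i=\eta^i$, where $\eta^5=1$. It must satisfy $x(1+\eta)=\eta^3$, that is, $x=(\eta^2+\eta^{-2})^{-1}$. Hence $X$ is smooth at the two fixed points $p_1,p_2$, and the weights at $p_j$ are $j$ and $5-j$.

Here $\cN_b=\sum_n q^{n^2-n+bn}/(q;q)_n$, and $\cN_0=\cN_1+\cN_2$. Theorem \ref{th:main} gives $\Pi_{p_1}+\Pi_{p_2}=\cN_1+\cN_2$. The ring $\cJ_{p_2}$ vanishes in degree one, so \eqref{eq:bound} gives $\Pi_{p_j}\le\cN_j$ for $j=1,2$. Both inequalities are therefore equalities. They are the Rogers--Ramanujan identities, and $\gr\cJ_{p_j}\cong\cA(j)$.

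\begin{rem}
Condition (C2) cannot be dropped. For the triangle on $\bZ/3$ with $r_i=x_ix_{i+1}-x_i+1$, conditions (C0) and (C1) hold, and $X$ is a line with two points removed. The Nahm sum is again $\cN_0=2+q+2q^2+2q^3+\cdots$, while
\[
\frac1{(q;q^3)_\infty}+\frac1{(q^2;q^3)_\infty}=2+q+2q^2+q^3+\cdots.
\]
\end{rem}

\subsection{The Andrews--Gordon algebras}

Theorem \ref{th:main}(ii) can also be read backwards, turning a known identity into a flat degeneration. Let $N=2k+3$. Let $Q_0$ be the set of diagonals of an $N$-gon, with crossing diagonals adjacent and $\sigma$ acting by rotation. The orbits are indexed by the number $i\in\{1,\dots,k\}$ of vertices that a diagonal cuts off. We have $d_i=1$ and $M_{ij}=2\min(i,j)$, so
\[
\cN_{\mathbf 0}=\sum_{\bn}\frac{q^{\sum_a(N_a^2-N_a)}}{(q;q)_{n_1}\cdots(q;q)_{n_k}},\qquad N_a=n_a+\dots+n_k.
\]

\begin{thm}\label{th:AG}
The algebra $\cA$ of this graph is the associated graded of a product of $k+1$ polynomial rings. The $j$-th ring has one generator in each positive degree not congruent to $0,\pm j$ modulo $2k+3$.
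\end{thm}

\begin{proof}
Give the orbit $i$ the weight $i(N-2-i)$. Use the Ptolemy relations $x_{ac}x_{bd}-x_{ab}x_{cd}-x_{ad}x_{bc}$, with the sides of the polygon set equal to $1$. If the four vertices cut the boundary into consecutive arcs of lengths $\alpha,\beta,\gamma,\delta$, the weight of the crossing term exceeds the other two by $2\beta\delta$ and $2\alpha\gamma$.

The scheme $X$ is the slice of the Pl\"ucker cone of $\mathrm{Gr}(2,N)$ on which the cyclically consecutive coordinates equal $1$. Since $N$ is odd, it is the smooth variety of tuples $(t_a)\in(\mathbb P^1)^{\bZ/N}$ with $t_a\ne t_{a+1}$, modulo $\mathrm{PGL}_2$. The fixed points are $t_a=\zeta^{ja}$ for $1\le j\le k+1$. The tangent space at such a point is the regular representation of $\Gamma$ modulo $\mathfrak{sl}_2$, whose weights are $0,\pm j$.

We now use two theorems from \cite[Ch.~7]{An}. Consider partitions in which the multiplicities $f_a$ of the parts $a$ satisfy $f_a+f_{a+1}\le k$. By Gordon's theorem, those with $f_1\le j-1$ have the generating series $\prod_{n\not\equiv0,\pm j}(1-q^n)^{-1}$. By Andrews' theorem, all of them together have the generating series $\sum_\bn y^{\sum N_a}q^{\sum N_a^2}/\prod_a(q;q)_{n_a}$, where $y$ marks the number of parts. Setting $y=q^{-1}$ lowers each part by one. Sorting by the number $k+1-j$ of zero parts gives $\cN_{\mathbf 0}=\sum_p\Pi_p$, and Theorem \ref{th:main}(ii) applies.
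\end{proof}

\section{The Kanade--Russell identities}\label{sec:KR}

Let $N=9$. The graph has vertices $x_i$, $i\in\bZ/9$, and $y_j$, $j\in\bZ/3$, and $\sigma$ adds one to all indices. Its edges are $\{x_i,x_{i+1}\}$, $\{x_i,y_i\}$ and $\{y_j,y_{j+1}\}$. Give $x_i$ the weight $2$ and $y_j$ the weight $3$, and let $X\subset\bC^{12}$ be defined by
\begin{align*}
A_i&=x_ix_{i+1}-y_{i+2}-x_{i+3}-x_{i+7}-2,\\
B_i&=x_iy_i-x_{i-2}x_{i+2}-x_{i-2}-x_{i+2}-x_{i-4}-x_{i+4}-1,\\
C_j&=y_{j-1}y_{j+1}-c_j,\qquad\text{where}\quad c_j=3+\sum_{i\equiv j\bmod 3}x_i(x_{i+3}+1).
\end{align*}
These equations were found by solving (C1) for unknown coefficients. The set of equations is also preserved by the reflection that negates all indices.

\begin{prop}\label{prop:KRflat}
Conditions \textup{(C0)}, \textup{(C1)} and \textup{(C2)} hold.
\end{prop}

\begin{proof}
Lemma \ref{lem:C0} gives (C0). Up to rotation and reflection, there are five pairs of edges with a common vertex. For four of them, (C1) is given by the following identities, which are checked by expanding:
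\begin{align*}
x_2A_0-x_0A_1&=B_0-B_2+A_8-A_2,\\
y_0A_0-x_1B_0&=(x_7+1)A_1+A_7-B_3-C_1,\\
x_3B_0-x_0B_3&=(x_5+1)A_0-(x_7+1)A_2+B_5-B_7+A_8-A_3,\\
y_1B_0-x_0C_2&=(x_2+x_5+1)A_8-(x_2+1)B_7-B_4+A_5-A_2.
\end{align*}
The left sides come from syzygies of weights $6,7,7,8$. The terms on the right have weights at most $5,6,6,7$, respectively.

For the last pair and for the triangle $\{y_0,y_1,y_2\}$, which is the only one, the weight is $9$. We write $\equiv$ for $\equiv_9$, and introduce the $\sigma$-invariant polynomials
\[
s=\sum_ix_i,\qquad t=\sum_jy_j,\qquad s_k=\sum_ix_ix_{i+k},\qquad F=s_2+s_4+5s+3t+18.
\]
One more expansion gives
\[
y_0c_0=F+\sum_{i=0,3,6}\bigl((x_{i+3}+1)B_i+(x_{i+7}+1)A_{i+2}+A_{i+3}+B_{i+7}\bigr).
\]
Thus $y_jc_j\equiv F$ for all $j$. Hence $y_2C_2-y_1C_1=y_1c_1-y_2c_2\equiv0$, which completes (C1).

It also follows that $d(y_jc_j)\equiv dF$. So (C2), which reads $\sum_jc_j\,dy_j\equiv d(y_0c_0)$, is equivalent to $\sum_jy_j\,dc_j\equiv2\,dF$. Using $B_{i+3}$ and $B_{i+6}$, we find
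\begin{align*}
\sum_jy_j\,dc_j&=\sum_iy_i(x_{i+3}+x_{i+6}+1)\,dx_i\\
&\equiv\sum_ix_{i+5}\,d(x_ix_{i+1})+\sum_iy_i\,dx_i+d(2s_1+s_2+s_4+2s).
\end{align*}
By the relations $A_i$, the first sum is congruent to $\sum_ix_i\,dy_i+ds_2$. Summing the relations $B_i$ and the relations $A_i$ gives $\sum_ix_iy_i\equiv s_4+4s+9$ and $s_1\equiv3t+2s+18$. Therefore
\[
\sum_jy_j\,dc_j\equiv d\Bigl(\sum_ix_iy_i+2s_1+2s_2+s_4+2s\Bigr)\equiv d(2s_2+2s_4+10s+6t)=2\,dF.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:KRfixed}
The variety $X$ has three fixed points $p_1,p_2,p_4$. It is smooth at $p_j$, and the weights there are $j,\,3,\,6,\,9-j$.
\end{prop}

\begin{proof}
Put $x_i=x$ and $y_j=y$. The relations $A_i$ and $B_i$ become
\[
y=x^2-2x-2,\qquad x^3-3x^2-6x-1=0,
\]
and the relations $C_j$ follow from these. The cubic has the three distinct roots
\[
\kappa(\eta)=\frac{\eta^2+\eta^{-2}}{\eta^4+\eta^{-4}},\qquad\eta=\zeta,\ \zeta^2,\ \zeta^4.
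\]
So the fixed scheme consists of three reduced points. Let $p_j$ be the one with $x=\kappa(\zeta^j)$.

Every maximal independent set of the graph has four elements. Indeed, if it contains $y_0$, it also contains one vertex from each of $\{x_1,x_2\}$, $\{x_4,x_5\}$, $\{x_7,x_8\}$. If it contains no $y_j$, it is maximal in the $9$-cycle. The only such sets with fewer than four elements are the rotations of $\{x_0,x_3,x_6\}$, and these can be enlarged by some $y_j$. By Lemma \ref{lem:pure}, $X$ has pure dimension four.

Consider a tangent vector at $p_j$ with $dx_i=\eta^ia$ and $dy_i=\eta^ib$, where $\eta^9=1$, and where $b=0$ unless $\eta^3=1$. The relation $A_0$ gives
\[
\bigl(x(1+\eta)-\eta^3-\eta^7\bigr)a=\eta^2b.
\]
So each eigenspace has dimension at most one. The eigenspace for $\eta=1$ is zero, because the fixed scheme is reduced. If $\eta$ has order nine, a nonzero vector requires $x=\kappa(\eta)$, that is, $\eta=\zeta^{\pm j}$. Thus only $\zeta^{\pm j}$ and $\zeta^{\pm3}$ can occur. The tangent space has dimension at least four, so all four occur and $X$ is smooth at $p_j$.
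\end{proof}

For this graph, Proposition \ref{prop:series} gives
\[
\cN_{\alpha,\beta}=\sum_{m,n\ge0}\frac{q^{m^2-m+3mn+3n^2-3n+\alpha m+\beta n}}{(q;q)_m\,(q^3;q^3)_n}.
\]
The series $\cN_{1,3}$, $\cN_{2,6}$ and $\cN_{3,6}$ are the sum sides of the three symmetric Kanade--Russell conjectures, in the form found by Kur\c sung\"oz \cite{Ku}.

\begin{thm}\label{th:KR}
The algebras $\cA(1,3)$, $\cA(2,6)$ and $\cA(3,6)$ are the associated graded algebras of the polynomial rings $\cJ_{p_1}$, $\cJ_{p_2}$ and $\cJ_{p_4}$. In particular,
\begin{align*}
\sum_{m,n\ge0}\frac{q^{m^2+3mn+3n^2}}{(q;q)_m(q^3;q^3)_n}&=\frac1{(q,q^3,q^6,q^8;q^9)_\infty},\\
\sum_{m,n\ge0}\frac{q^{m^2+3mn+3n^2+m+3n}}{(q;q)_m(q^3;q^3)_n}&=\frac1{(q^2,q^3,q^6,q^7;q^9)_\infty},\\
\sum_{m,n\ge0}\frac{q^{m^2+3mn+3n^2+2m+3n}}{(q;q)_m(q^3;q^3)_n}&=\frac1{(q^3,q^4,q^5,q^6;q^9)_\infty},
\end{align*}
where $(a_1,\dots,a_4;q^9)_\infty=\prod_s(a_s;q^9)_\infty$.
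\end{thm}

\begin{proof}
Shifting a summation index gives $\cN_{0,0}-\cN_{0,3}=\cN_{3,6}$ and $\cN_{0,3}-\cN_{1,3}=\cN_{2,6}$. So Theorem \ref{th:main} and the two propositions above give
\begin{equation}\label{eq:total}
\Pi_{p_1}+\Pi_{p_2}+\Pi_{p_4}=\cN_{1,3}+\cN_{2,6}+\cN_{3,6}.
\end{equation}

Write $x_0(z)=\sum a_nz^n$ and $y_0(z)=\sum b_nz^n$, where $b_n=0$ unless $3\mid n$. In each $\cJ_{p_j}$, the elements $a_0$ and $b_0$ are constants. By \eqref{eq:bound}, $\Pi_{p_1}\le\cN_{1,3}$.

The rings $\cJ_{p_2}$ and $\cJ_{p_4}$ vanish in degree one, so $a_1=0$ in both. The coefficient of $z^3$ in $A_0(z)$ then expresses $b_3$ as a constant multiple of $a_3$, which has smaller weight. Moreover, $\cJ_{p_4}$ vanishes in degree two, so $a_2=0$ there. By \eqref{eq:bound}, $\Pi_{p_2}\le\cN_{2,6}$ and $\Pi_{p_4}\le\cN_{3,6}$.

In view of \eqref{eq:total}, all three inequalities are equalities. Hence the surjections from $\cA(1,3)$, $\cA(2,6)$ and $\cA(3,6)$ onto the corresponding algebras $\gr\cJ_{p_j}$ are isomorphisms.
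\end{proof}

\end{document}
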